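\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\dist}{dist}

\title[Amenability and nuclear dimension]{Amenability for unitary groups of $C^*$-algebras of locally finite nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a unital $C^*$-algebra of locally finite nuclear dimension has a norm amenable unitary group if and only if each of its non-zero quotients has a tracial state. This confirms a conjecture of Alekseev, Schmidt and Thom for all such algebras, without assumptions on simplicity, $\mc Z$-stability, $K$-theory or the UCT. For the same class we prove that the group of connected components of the unitary group is locally solvable. The method also applies to crossed products by arbitrary minimal homeomorphisms.
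\end{abstract}

\maketitle

\section{Introduction}

Approximation properties of operator algebras are often reflected in fixed point properties of their unitary groups. A topological group is amenable if each of its continuous affine actions on a non-empty compact convex set has a fixed point. By a theorem of Paterson \cite{Pa}, amenability of the unitary group $\UU(A)$ in the weak topology is the same as nuclearity of $A$. Amenability in the norm topology is more restrictive, since it also forces the \emph{QTS property}: every non-zero quotient of $A$ has a tracial state. Alekseev, Schmidt and Thom \cite{AST} proposed that there is no further obstruction.

\begin{Conj}[Alekseev--Schmidt--Thom]\label{conj}
For a unital separable $C^*$-algebra $A$, the following properties are equivalent:
\begin{enumerate}
\item[$(i)$] nuclearity together with the QTS property,
\item[$(ii)$] symmetric amenability,
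\item[$(iii)$] strong amenability,
\item[$(iv)$] amenability of $\UU(A)$ in the norm topology,
\item[$(v)$] skew-amenability of $\UU(A)$ in the weak topology.
\end{enumerate}
\end{Conj}

By \cite{Oz1,AST} one has
$$(i)\Leftrightarrow(ii)\Leftarrow(iii)\Leftarrow(iv)\Rightarrow(v)\Rightarrow\text{QTS}.$$
Ozawa \cite{Oz2} showed that $(v)$ does not imply nuclearity. For nuclear algebras, the conjecture amounts to the implication $(i)\Rightarrow(iv)$.

The main theorem of \cite{AST} establishes $(iv)$ for inductive limits of one-dimensional noncommutative CW-complexes. By classification, these include the stably finite classifiable algebras with torsion-free $K_0$. The proof rests on Pestov's theorem on path groups \cite{Pe} and on a co-compactness argument which is limited to dimension one. For simple, finite, nuclear, $\mc Z$-stable algebras, Ozawa \cite[Theorem 4.3]{Oz2} obtained amenability in the coarser topology of the uniform $2$-norm.

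A $C^*$-algebra has \emph{locally finite nuclear dimension} if every finite subset can be approximated arbitrarily well from a subalgebra of finite nuclear dimension \cite{WZ,Wi2}. No bound on these dimensions is required. Such algebras are nuclear. Our main result is the following.

\begin{Thm}\label{main}
Let $A$ be a unital $C^*$-algebra of locally finite nuclear dimension. Then $\UU(A)$ is amenable in the norm topology if and only if $A$ has the QTS property. In particular, Conjecture \ref{conj} holds for all separable algebras in this class.
\end{Thm}

The algebra may have elementary and purely infinite subquotients, and finite-dimensional irreducible representations of unbounded dimension. The approximating subalgebras need not have the QTS property. One part of the proof confirms, for the same class, the conjecture of \cite[Section 4.2]{AST} that the component group of $\UU(A)$ is amenable.

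\begin{Thm}\label{pizero}
If $B$ is unital and has nuclear dimension at most $d$, then $\UU(B)/\UU_0(B)$ is solvable of derived length at most $d^2(d+1)+3$. Consequently, $\UU(A)/\UU_0(A)$ is locally solvable for every unital $A$ of locally finite nuclear dimension.
\end{Thm}

We do not use classification. A finite set in an algebra of finite nuclear dimension is cut, approximately centrally, into three pieces. The first lies close to a subhomogeneous quotient, the second commutes with a large matrix algebra, and the third has many orthogonal copies. Section \ref{sec:amen} constructs almost invariant measures for each kind of piece, and Section \ref{sec:proof} provides the decomposition. Section \ref{sec:ex} contains examples and treats crossed products by minimal homeomorphisms. We do not decide the implication $(i)\Rightarrow(iv)$ for arbitrary nuclear algebras.

\section{Amenability and almost invariant measures}\label{sec:amen}

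For a possibly non-unital $C^*$-algebra $D$, let $\UU(D)$ be the group of unitaries in $1+D\subset D^+$, with the norm metric, and let $\UU_0(D)$ be its identity component. For unital $D$ these are canonically the usual groups. An element is \emph{trace-zero} if all tracial states vanish on it. We write $\her(a)=\overline{aDa}$ for $a\ge0$, and we fix a free ultrafilter $\omega$ on $\mb N$.

\subsection{A quantitative F\o lner condition}
Let $d_W$ be the Wasserstein distance between finitely supported probability measures on $\UU_0(D)$, that is, the minimum of $\mb E\|U-U'\|$ over all couplings. For finite families $F=(h_k)$ and $F'=(h'_k)$ of self-adjoint elements of $D$, put
$$\alpha_D(F,F')=\inf_\mu\max_k d_W(e^{ih_k}\mu,\mu e^{ih'_k}),\qquad \alpha_D(F)=\alpha_D(F,0).$$
The letter $F$ will always denote such a family. We will use four elementary properties.

\begin{enumerate}
\item[(A1)] The quantity $\alpha$ is $1$-Lipschitz in each family, and it does not increase under $*$-homomorphisms.

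\item[(A2)] Let $\mu$ and $F'$ be given. Suppose that for each $h\in F$ there are random variables $U,U'$ of law $\mu$ and a random member $h'$ of $F'$ with $\mb E\|e^{ih}U-U'e^{ih'}\|\le\delta$. Then $\alpha_D(F)\le\delta+\alpha_D(F')$. To see this, use $\mu*\nu$, where $\nu$ is almost optimal for $F'$. In particular, $\alpha_D(F)\le\alpha_D(F,F')+\alpha_D(F')$.

\item[(A3)] If $D=\prod_\omega D_n$ and $F,F'$ are represented by $F_n,F'_n$, then $\lim_\omega\alpha_{D_n}(F_n,F'_n)\le\alpha_D(F,F')$. Indeed, the finitely many atoms of $\mu$ are products of exponentials and can be lifted.

\item[(A4)] If $F$ lies in an ideal $I$ and $D\to D/I$ splits, then $\alpha_I(F)\le2\alpha_D(F)$. Indeed, let $\chi\colon D\to D$ be the quotient map followed by the splitting. Then $U\mapsto U\chi(U)^*$ is a $2$-Lipschitz, left $\UU_0(I)$-equivariant map $\UU_0(D)\to\UU_0(I)$.
\end{enumerate}

\begin{Lemma}\label{criterion}
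The group $\UU_0(D)$ is amenable if and only if $\alpha_D(F)=0$ for all $F$. If $D$ is unital, it suffices to check this for families of trace-zero contractions.
\end{Lemma}

\begin{proof}
If $\UU_0(D)$ is amenable, use the uniform measures on the F\o lner sets of Schneider and Thom \cite{ST}. These are finite sets which, apart from an arbitrarily small proportion, can be matched with each of finitely many prescribed left translates at arbitrarily small distance.

Conversely, let $H$ be the normal subgroup generated by the exponentials of the elements under consideration. Since $d_W$ is left invariant, there is a net $(\mu_\lambda)$ with $d_W(g\mu_\lambda,\mu_\lambda)\to0$ for all $g\in H$. Let $\UU_0(D)$ act continuously and affinely on a compact convex set $K$, and let $x\in K$. The orbit map of $x$ is uniformly continuous, so every cluster point of $\int gx\,d\mu_\lambda(g)$ is fixed by $H$. This proves the first assertion.

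For the second, let $a,b$ be self-adjoint. The element $c=e^{ia}be^{-ia}-b$ is trace-zero, so
$$e^{ia}e^{ib}e^{-ia}=\lim_n(e^{ib/n}e^{ic/n})^n\in\overline He^{ib}.$$
Thus $\UU_0(D)/\overline H$ is abelian, and it has a fixed point in $K^H$.
\end{proof}

The next lemma removes the part of a family which lives on a cone. We write $t$ for the coordinate on $[0,1]$.

\begin{Lemma}\label{absorb}
Let $\pi\colon C_0((0,1],Q)\to D$ be a $*$-homomorphism. Let $F=(h_k)$ in $D$ and $\bar F=(\bar h_k)$ in $Q$ satisfy $h_k\pi(f)=\pi(\bar h_kf)$ for all $f$ and $k$. Then
$$\alpha_D\big(F,F-\pi(t\bar F)\big)\le2\alpha_{C([0,1],Q)}\big((1-t)\bar F\big).$$
\end{Lemma}

\begin{proof}
Extend $\pi$ to the unitizations. The formula $\widehat W=\pi(W(0)W^*)$ defines a $2$-Lipschitz map from $\UU_0(C([0,1],Q))$ to $\UU_0(D)$. For real $a,b$ and $g(t)=e^{i(a-bt)\bar h_k}$ we have
\begin{equation}\label{eq:cone}
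e^{iah_k}\,\widehat W=\widehat{gW}\,e^{i(ah_k-b\pi(t\bar h_k))}.
\end{equation}
Take $a=b=1$ and push measures forward.
\end{proof}

\subsection{Subhomogeneous algebras}
Pestov \cite[Corollary 6]{Pe}, building on work of Malliavin and Malliavin, proved that $C([0,1],\UU(m))$ is amenable. We need this for other base spaces.

\begin{Prop}\label{gauge}
The group $\UU_0(C_0(Y,M_m))$ is amenable for every locally compact Hausdorff space $Y$.
\end{Prop}

\begin{proof}
By (A4) we may assume that $Y$ is compact. Every finite family is pulled back from a cube, so by (A1) we may assume that $Y=[-1,1]^p$. Put $k=2^p$. For $0<R\le1$, let $\beta(R)$ be the supremum of $\alpha(F)$ over all families of elements of norm at most $R$. Since $\beta(R)\le R$, it suffices to prove that $\beta(R)\le\beta((1-1/k)R)$.

Fix such a family $F$ and $\delta>0$. Taking products of functions of one variable, we find continuous $e_1,\dots,e_k\colon Y\to[0,1]$ with $\max_je_j=1$ such that each $e_j$ is supported in a finite disjoint union $Y_j$ of closed sets on which all $h\in F$ vary by at most $\delta$. Let $Q_j$ be the finite-dimensional algebra of $M_m$-valued functions on $Y_j$ which are constant on these sets. Map its cone to $C(Y,M_m)$ by $\pi_j(f)(x)=f(e_j(x))(x)$ on $Y_j$ and by zero elsewhere.

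Put $a_j=(k-j+1)/k$. By Pestov's theorem and \eqref{eq:cone} with $a=a_j$ and $b=1/k$, there is a measure $\mu_j$ which admits, for each $h\in F$, a self-coupling $(U_j,U_j')$ with
$$\mb E\|e^{ia_jh}U_j-U_j'\gamma_je^{ia_{j+1}h}\|\le3\delta,\qquad\gamma_j=e^{i(1-e_j)h/k}.$$
Here $2\delta$ accounts for replacing $h|_{Y_j}$ by an element of $Q_j$, and the difference vanishes outside $Y_j$. Taking these couplings independent, we obtain
$$\mb E\|e^{ih}U_1\cdots U_k-U_1'\cdots U_k'r\|\le3k\delta,$$
where $r$ is a product of conjugates of $\gamma_1,\dots,\gamma_k$.

At each point of $Y$ one of the $\gamma_j$ equals $1$. The function $u\mapsto\|\log u\|$ on $\UU(m)$ is conjugation invariant and subadditive, being the largest angle by which $u$ moves a unit vector. Hence $r=e^{ih'}$ with $\|h'\|\le(1-1/k)R$. Apply (A2) and let $\delta\to0$.
\end{proof}

Extensions are handled by the Connes--Higson construction.

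\begin{Lemma}\label{extension}
Let $I$ be an ideal in a separable $C^*$-algebra $D$ such that $\UU_0(C([0,1],D/I))$ is amenable. Let $(y_n)$ be a quasicentral approximate unit of $I$. Then $\lim_\omega\alpha_D(F,y_n^{1/2}Fy_n^{1/2})=0$ for all $F$. In particular, if $\UU_0(I)$ is amenable, then so is $\UU_0(D)$.
\end{Lemma}

\begin{proof}
The element $y=(y_n)\in D_\omega$ commutes with $D$, and $(1-y)I=0$. So $\pi(f\otimes(a+I))=f(1-y)a$ defines a $*$-homomorphism on the cone over $D/I$. Lemma \ref{absorb} gives $\alpha_{D_\omega}(F,yF)=0$. Now use (A3) and (A2).
\end{proof}

\begin{Cor}\label{subhom}
If a separable $C^*$-algebra $D$ has a finite composition series with subquotients of the form $C_0(Y,M_m)$, then $\UU_0(D)$ is amenable.
\end{Cor}

\begin{proof}
Induct on the length. If $I$ is the first ideal of the series, then $C([0,1],D/I)$ has a shorter series of the same kind.
\end{proof}

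\subsection{Averaging along a random product}
Almost invariance under conjugation can be turned into almost invariance under translation.

\begin{Lemma}\label{insert}
Let $U_1,\dots,U_m$ be independent, finitely valued random elements of $\UU_0(D)$, and put $V_j=U_1\cdots U_j$. Suppose that for all $h\in F$:
\begin{enumerate}
\item[(a)] conjugation by $e^{i(m-j+1)h/m}$ moves the law of $U_j$ by at most $\delta$, for every $j$;
\item[(b)] every realization satisfies $\|\prod_{j=1}^m\exp(iV_jhV_j^*/m)-1\|\le\eps$.
\end{enumerate}
Then $\alpha_D(F)\le\eps+m\delta$.
\end{Lemma}

\begin{proof}
Fix $h$ and put $\gamma=e^{ih/m}$. Choose independent self-couplings $(U_j,U'_j)$ such that $\mb E\|\gamma^{m-j+1}U_j-U_j'\gamma^{m-j+1}\|\le\delta$, and put $V'_j=U'_1\cdots U'_j$. Up to an expected error $m\delta$, the unitary $e^{ih}V_m$ equals
$$U_1'\gamma U_2'\gamma\cdots U_m'\gamma=\Big(\prod_{j=1}^mV_j'\gamma V_j'^*\Big)V_m'.\qedhere$$
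\end{proof}

Nuclearity enters through the following result; see \cite[Theorem 2.2]{Oz2} and the references given there.

\begin{Thm}\label{columns}
Let $A$ be unital and nuclear, $G\subset\UU(A)$ finite and $\delta>0$. There are $n\in\mb N$, a non-empty finite set $\Omega$ of columns $a\in M_{n,1}(A)$ with $a^*a=1$, and permutations $\sigma_u$ of $\Omega$ such that $\|au-\sigma_u(a)\|<\delta$ for all $u\in G$ and $a\in\Omega$.
\end{Thm}

In the next two proofs we take $G=\{e^{-ijh/m}\mid h\in F,\ 1\le j\le m\}$, and $a^{(1)},\dots,a^{(m)}$ are independent and uniformly distributed on $\Omega$.

\begin{Prop}\label{room}
If $A$ is nuclear, then $\inf_N\alpha_{M_N(A)}(F\otimes e_{11})=0$ for all $F$.
\end{Prop}

\begin{proof}
By (A4) we may assume that $A$ is unital. Let $N=1+mn$ and divide the rows after the first into $m$ blocks of size $n$. Let $v_j\in M_N(A)$ have $a^{(j)}$ in the $j$th block of its first column and zeros elsewhere. The symmetry
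$$U_j=1-(e_{11}-v_j)(e_{11}-v_j)^*$$
exchanges $e_{11}$ and $v_jv_j^*$. Conjugating it by $u\oplus1$ replaces $a^{(j)}$ by $a^{(j)}u^*$, so (a) holds with error $4\delta$. The elements $V_jhV_j^*=v_jhv_j^*$ are pairwise orthogonal, so (b) holds with error $\|h\|/m$. Choose $m$ large and then $\delta$ small.
\end{proof}

The passage from columns to single operators in the next proof, by means of semicircular systems and random matrices, follows Ozawa \cite{Oz1,Oz2}. The norm estimate is a form of Powers' averaging argument.

\begin{Prop}\label{free}
Let $A$ be unital and nuclear with the QTS property, and let $F$ consist of trace-zero contractions. Then $\inf_k\alpha_{A\otimes M_{2^k}}(F\otimes1)=0$.
\end{Prop}

\begin{proof}
Fix $m=r^2$ and let $0<\delta<1$. For $a\in\Omega$, $h\in F$ and $b=au-\sigma_u(a)$, the elements
$$\sum_pa_pa_p^*-1,\qquad\sum_pa_pha_p^*,\qquad\sum_p(b_pb_p^*-b_p^*b_p)$$
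are trace-zero. In an algebra with the QTS property, a trace-zero element has averages of unitary conjugates of arbitrarily small norm \cite[Theorem 1]{Oz1}. Composing such averages, we find unitaries $w_1,\dots,w_K$ which bring all these elements below $\delta$ at once. Replace each column $a$ by $(K^{-1/2}w_la_p)_{l,p}$. This preserves the conclusion of Theorem \ref{columns}, and in addition
\begin{equation}\label{eq:rows}
\Big\|\sum_pa_pa_p^*-1\Big\|<\delta,\qquad\Big\|\sum_pa_pha_p^*\Big\|<\delta,\qquad\Big\|\sum_pb_pb_p^*\Big\|<2\delta.
\end{equation}

Let $\ell^{(j)}_{pq}$ be the creation operators of an orthonormal family on a full Fock space. Let $\mc S$ be the unital $C^*$-algebra generated by the elements $\ell^{(j)}_{pq}+\ell^{(j)*}_{qp}$. Taking real and imaginary parts shows that $\mc S$ is generated by a finite free semicircular system. Put
$$T_j(a)=\sum_{p,q}a_p^*a_q\otimes\ell^{(j)}_{pq},\qquad S_j(a)=T_j(a)+T_j(a)^*\in A\otimes\mc S.$$
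Fix a continuous $f\colon\mb R\to\mb R$ such that $e^{if}$ has integral zero for the semicircle law, and let $U_j=e^{if(S_j(a^{(j)}))}$. We have $u^*S_j(a)u=S_j(au)$ and
$$\Big\|\sum_{p,q}x_p^*y_q\otimes\ell^{(j)}_{pq}\Big\|^2\le\Big\|\sum_px_px_p^*\Big\|\,\Big\|\sum_qy_q^*y_q\Big\|.$$
So by \eqref{eq:rows}, condition (a) of Lemma \ref{insert} holds with an error that tends to zero with $\delta$.

To estimate (b), take any sequence of realizations with $\delta\to0$ and pass to an ultraproduct, faithfully represented on a Hilbert space. For $x\in A$ we have $T_i^*xT_j=0$ if $i\ne j$, and
$$T_j(a)^*xT_j(a)=\sum_qa_q^*\Big(\sum_pa_pxa_p^*\Big)a_q.$$
Hence in the ultraproduct the $T_j$ are isometries with orthogonal ranges, and the projection $P=1-\sum_jT_jT_j^*$ satisfies $(1-P)h(1-P)=0$.

If $\xi$ is a unit vector with $T_j^*\xi=0$, then the vectors $T_j^n\xi$, $n\ge0$, are orthonormal and span an $S_j$-invariant subspace. The spectral measure of $S_j$ at $\xi$ is the semicircle law. By the choice of $f$, the vector $U_j\xi$ lies in the range of $T_j$. Inductively, $U_{i+1}\cdots U_jP$ has range in that of $T_{i+1}$ for $i<j$. So the projections $P_j=V_jPV_j^*$ are pairwise orthogonal.

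The elements $h_j=V_jhV_j^*$ satisfy $h_j=P_jh_j+(1-P_j)h_jP_j$, so any $r$ of them have a sum of norm at most $2\sqrt r$. A product of $r$ consecutive factors $e^{ih_j/m}$ is therefore within $2\sqrt r/m+(r/m)^2$ of $1$, and the whole product is within $2r^{-1/2}+r^{-1}$ of $1$. By Lemma \ref{insert}, $\alpha_{A\otimes\mc S}(F\otimes1)<4r^{-1/2}$ for small $\delta$.

By Haagerup and Thorbj\o rnsen \cite{HT}, $\mc S$ embeds unitally into $\prod_\omega M_{2^k}$. As $A$ is nuclear, we get a $*$-homomorphism $A\otimes\mc S\to\prod_\omega(A\otimes M_{2^k})$ which is the identity on $A$. Now use (A1) and (A3), and let $r\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Consequences of finite nuclear dimension}\label{sec:setup}
Order zero maps are understood to be completely positive and contractive. They correspond to $*$-homomorphisms on cones, and so they admit a functional calculus \cite{WZ0}. Those defined on $M_L$ lift along quotient maps, since the cone over $M_L$ is projective. A square-zero contraction $v$ determines an order zero map $\rho$ on $M_2$ with $\rho(e_{12})=v$ and $\rho(1)=|v|+|v^*|$. Order zero maps with commuting images can be multiplied to give an order zero map on the tensor product.

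An ideal $K$ of an ultraproduct $D=\prod_\omega D_n$ is a \emph{$\sigma$-ideal} if for every separable subalgebra $S\subset D$ there is a positive contraction in $K\cap S'$ acting as a unit on $S\cap K$. In this case $D\cap S'\to(D/K)\cap S'$ is onto. Ideals of the form $\prod_\omega K_n$ are $\sigma$-ideals, and so is the trace kernel
$$\Big\{(x_n)\ \Big|\ \lim_\omega\sup_{\tau\in T(D_n)}\tau(x_n^*x_n)=0\Big\},$$
where $\sup\emptyset=0$. These facts follow from quasicentral approximate units and the usual diagonal argument; see \cite[Sections 3 and 4]{KR}.

Throughout this section, $B$ is a unital separable $C^*$-algebra of nuclear dimension at most $d$, and $J\subset B_\omega$ is the trace kernel. Let $I_n\subset B$ be the common kernel of all representations of dimension at most $n$, and put $\mc I=\prod_\omega I_n$.

The algebra $I_{m-1}/I_m$ is $m$-homogeneous, so it is the section algebra of a locally trivial $M_m$-bundle. Its spectrum has dimension at most $d$ by \cite[Section 2]{WZ}. By Ostrand's theorem, the spectrum is covered by $d+1$ open sets over which the bundle is trivial. This gives the following fact.
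\begin{itemize}
\item[(S)] Each $I_{m-1}/I_m$ has a composition series of length at most $d+1$ with subquotients $C_0(Y,M_m)$, where $Y$ is second countable and $\dim Y\le d$.
\end{itemize}

The next lemma is a variant of the techniques of Winter \cite{Wi2} and Robert--Tikuisis \cite{RT}.

\begin{Lemma}\label{factor}
Let $C\subset B_\omega$ be a separable unital subalgebra. For $0\le j\le d$ there are finite-dimensional algebras $E_{j,n}$, completely positive contractions $\psi_{j,n}\colon B\to E_{j,n}$ and order zero maps $\varphi_{j,n}\colon E_{j,n}\to B$ whose induced maps $\psi_j\colon C\to\mc E_j=\prod_\omega E_{j,n}$ and $\varphi_j\colon\mc E_j\to B_\omega$ have the following properties.
\begin{enumerate}
\item Each $\psi_j$ has order zero, and $\sum_j\varphi_j\psi_j(c)=c$ for $c\in C$.
\item The formula $\Theta_j(w)=\varphi_j(\psi_j(1)w)$ defines an order zero map $\mc E_j\cap\psi_j(C)'\to B_\omega\cap C'$, and $c\,\Theta_j(w)=\varphi_j(\psi_j(c)w)$ for $c\in C$.
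\end{enumerate}
Given $y_n\in I_n$, we can also arrange that $\psi_{j,n}(y_n)$ has norm less than $1/n$ in all matrix summands of size at most $n$.
\end{Lemma}

\begin{proof}
By \cite[Proposition 3.2]{WZ}, $B$ has a sequence of approximations with $d+1$ order zero summands whose downward maps are asymptotically of order zero. Taking a sufficiently late one at the $n$th coordinate gives (1). The last assertion also holds for all sufficiently late approximations. Otherwise a pointwise limit would give an order zero map $B\to M_m$, $m\le n$, which does not vanish on $y_n$. Its supporting $*$-homomorphism would contradict $y_n\in I_n$.

Write $\psi_j=h_j\pi_j$, where $h_j=\psi_j(1)$ and $\pi_j\colon C\to\psi_j(C)''\subset\mc E_j^{**}$ is the supporting $*$-homomorphism. The map
$$\Phi((x_j)_j)=\sum_j\varphi_j^{**}(h_j^{1/2}x_jh_j^{1/2})$$
is unital and completely positive, and $\Phi((\pi_j(c))_j)=c$ for all $c\in C$. So $(\pi_j(c))_j$ belongs to the multiplicative domain of $\Phi$. Since $w$ commutes with $\pi_j(C)$, this gives (2).
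\end{proof}

We will also use the following way of merging order zero maps; compare \cite{Wi1}.

\begin{Lemma}\label{merge}
If $\rho_1,\rho_2\colon M_L\to D$ are order zero maps with commuting images, then there is an order zero map $\rho\colon M_L\to C^*(\rho_1,\rho_2)$ with $1-\rho(1)=(1-\rho_1(1))(1-\rho_2(1))$.
\end{Lemma}

\begin{proof}
The universal algebra for such a pair consists of the $f\in C([0,1]^2,M_L\otimes M_L)$ with $f(s,0)\in M_L\otimes1$, $f(0,t)\in1\otimes M_L$ and $f(0,0)=0$. Let $(u_\theta)_{0\le\theta\le1}$ be a unitary path from $1$ to the flip. Put $\rho(x)(s,t)=(s+t-st)\,u_\theta(x\otimes1)u_\theta^*$, where $\theta=t/(s+t)$.
\end{proof}

\subsection{Central matrix cones of large trace}
We first pass from $d+1$ unrelated order zero maps to a single one.

\begin{Lemma}\label{ranks}
There are $L_0,\dots,L_d\ge2$ and $\gamma>0$, depending only on $d$, with the following property. Given order zero maps $\rho_j\colon M_{L_j}\to D$ into a unital $C^*$-algebra, there is a square-zero contraction $x\in D$ such that $\tau(|x|)\ge\gamma$ for every tracial state $\tau$ with $\sum_j\tau(\rho_j(1))\ge1$.
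\end{Lemma}

\begin{proof}
Put $\eta=\frac12(d+1)^{-5}$ and $\delta=\eta/(d+1)$. For a contraction $u$, the element
$$u^\flat=(u^*u-uu^*)_-\,u\,(u^*u-uu^*)_+$$
is a square-zero contraction. Let $u^{[\delta]}$ be obtained from the polar decomposition of $u$ by replacing $|u|$ with $(|u|-\delta)_+$. With $v_j=\rho_j(e_{12})$ and $x_{-1}=0$, define
$$w_j=\big(1-\delta^{-1}(|x_{j-1}|+|x_{j-1}^*|)\big)_+,\qquad x_j=x_{j-1}^{[\delta]}+(w_jv_jw_j)^\flat.$$
Since $w_j$ annihilates $x_{j-1}^{[\delta]}$ on both sides, each $x_j$ is a square-zero contraction. Moreover, $x=x_d$ satisfies $|x|\ge(|(w_jv_jw_j)^\flat|-\eta)_+$ for all $j$.

In the $2$-norm of any tracial state $\tau$ we have $\|x_{j-1}\|_\tau\le\sum_{i<j}L_i^{-1/2}$, and hence
$$\|w_jv_jw_j-v_j\|_\tau\le4\delta^{-1}\sum_{i<j}L_i^{-1/2}.$$
The function $\lambda(u)=\tau((|u^\flat|-\eta)_+)$ is uniformly $\|\cdot\|_\tau$-continuous on contractions, with a modulus independent of $D$ and $\tau$, by polynomial approximation. So we can choose $L_d\le L_{d-1}\le\dots\le L_0$, in this order, such that $|\lambda(w_jv_jw_j)-\lambda(v_j)|\le\eta/(2L_j)$ always holds.

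Given $\tau$ as in the statement, pick $j$ with $\tau(\rho_j(1))\ge1/(d+1)$. As $|v_j^\flat|=\rho_j(e_{22})^5$, Jensen's inequality gives
$$\lambda(v_j)=L_j^{-1}\tau\big((\rho_j(1)^5-\eta)_+\big)\ge\eta/L_j.$$
Thus $\gamma=\eta/(2L_0)$ works.
\end{proof}

\begin{Prop}\label{tracial}
Let $y\in\mc I\cap B'$ be a positive contraction and let $L=2^k$. There is an order zero map $\rho\colon M_L\to B_\omega\cap B'\cap\{y\}'$ with $y(1-\rho(1))\in J$.
\end{Prop}

\begin{proof}
Let $C\subset B_\omega$ be any separable, unital, nuclear subalgebra with $y$ in its centre, for example $C^*(B,y)$. Apply Lemma \ref{factor} to $C$ and to a representing sequence $y_n\in I_n$ of $y$. We claim that there are order zero maps $\sigma_j=(\sigma_{j,n})\colon M_{L_j}\to\mc E_j\cap\psi_j(C)'$ such that the normalized trace of $1-\sigma_{j,n}(1)$ tends to zero along $\omega$, uniformly over the summands of size greater than $n$.

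By a diagonal argument, it suffices to achieve this up to $\eps$ and for a finite subset of $C$. If that were impossible, we could select for $\omega$-most $n$ a summand $M_{m_n}$, $m_n>n$, in which it fails. In the tracial ultraproduct $\mc M$ of these summands, a ${\rm II}_1$ factor, the image of $\psi_j(C)$ generates a quotient of the cone over $C$. It therefore generates a hyperfinite von Neumann algebra $N$. The relative commutant of each finite-dimensional subalgebra of $\mc M$ contains $M_{L_j}$ unitally, and by a diagonal argument so does $N'\cap\mc M$. Lift this copy through the trace kernel to an order zero map into $\prod_\omega M_{m_n}$ commuting with the image of $\psi_j(C)$. This contradicts the choice of the summands and proves the claim.

Put $\rho_j=\Theta_j\sigma_j$. For $\tau\in T(B)$, the functional $\tau\varphi_{j,n}$ is a trace of norm at most one. Since $\psi_{j,n}(y_n)$ is small in the summands of size at most $n$, we get
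$$y\Big(1-\sum_j\rho_j(1)\Big)=\sum_j\varphi_j\big(\psi_j(y)(1-\sigma_j(1))\big)\in J.$$
For a limit trace $\tau=\lim_\omega\tau_n$ and $c\in C_+$, the functional $\tau(cy\,\cdot)$ is a positive trace on $B_\omega\cap C'$. Lemma \ref{ranks} thus gives an order zero map $\rho\colon M_2\to B_\omega\cap C'$ with $\tau(cy\rho(1))\ge\gamma\tau(cy)$ for all such $\tau$ and $c$.

The algebra $C^*(C,\rho)$ is again nuclear, with $y$ in its centre. Repeating the construction $r$ times and using Lemma \ref{merge}, we obtain $\rho\colon M_2\to B_\omega\cap C'$ with $\tau(y(1-\rho(1)))\le(1-\gamma)^r$ for all limit traces. A diagonal argument improves this to $y(1-\rho(1))\in J$. Finally, choose $k$ such maps successively, with commuting images, and take their product.
\end{proof}

\subsection{Quotients without traces}
Proposition \ref{tracial} says nothing about traceless quotients of $B$, so these need a second construction. Again we begin with $d+1$ elements and then reduce to one.

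\begin{Lemma}\label{colours}
Suppose that $B$ has no finite-dimensional representations. Let $G\subset B$ be finite and $\eps>0$. Let $c\in B_+$ satisfy $\|\pi(c)\|>1/2$ for every simple quotient $\pi$ of $B$. Then there are square-zero contractions $v_0,\dots,v_d\in B$, commuting with $G$ up to $\eps$, such that $\max_j\|\pi(|v_j|c|v_j|)\|>1/2$ for every such $\pi$.
\end{Lemma}

\begin{proof}
By Ando and Kirchberg \cite{AK}, the central sequence algebra of a separable unital algebra which is not of type I is not subhomogeneous. So $\pi(B)_\omega\cap\pi(B)'$ contains a square-zero element $x$ of norm one. Simplicity of $\pi(B)$ gives $\|\,|x|\pi(c)|x|\,\|=\|\pi(c)\|$. Lift $x$ to a square-zero contraction in $B_\omega\cap B'$ and take a suitable term of a square-zero representing sequence. Doing this for every $\pi$, and using that $B$ is unital, we find square-zero contractions $x_1,\dots,x_k\in B$ which commute with $G$ up to $\eps/2$, such that the elements $b_i=(|x_i|c|x_i|-1/2)_+$ generate $B$ as an ideal. Write $1=\sum_{i,l}r_{il}b_is_{il}$, and choose $\eta>0$ with $(d+1)\eta\sum_{i,l}\|r_{il}\|\|s_{il}\|<1$.

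Apply Lemma \ref{factor} with $C=B$. Let $P_{j,i}\in\mc E_j$ be given by the spectral projections of $\psi_{j,n}(b_i)$ for $(\eta,\infty)$. Assign to each summand of $E_{j,n}$ an index $i$ for which this projection has maximal rank. This defines central projections $\chi_{j,i}\in\mc E_j$ with $\sum_i\chi_{j,i}=1$, and every $P_{j,i}$ is subequivalent to $P_j=\sum_i\chi_{j,i}P_{j,i}$. The elements $e_{j,i}=\Theta_j(\chi_{j,i})$ commute with $B$ and are pairwise orthogonal for fixed $j$.

Let $K\subset B_\omega$ be the closed ideal generated by all $e_{j,i}b_i=\varphi_j(\psi_j(b_i)\chi_{j,i})$. As $\varphi_j$ has order zero, $\varphi_j^{-1}(K)$ is an ideal. It contains $P_j$, and hence all $P_{j,i}$. Therefore $\dist(b_i,K)\le(d+1)\eta$, which forces $K=B_\omega$. For some $\kappa>0$, the elements $(e_{j,i}-\kappa)_+b_i$ still generate $B_\omega$ as an ideal.

Put $v_j=\sum_i\min(1,e_{j,i}/\kappa)\,x_i$. These are square-zero contractions which commute with $G$ up to $\eps/2$, and
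$$(e_{j,i}-\kappa)_+\,(|v_j|c|v_j|-1/2)_+=(e_{j,i}-\kappa)_+\,b_i.$$
So $\sum_j(|v_j|c|v_j|-1/2)_+$ is full in $B_\omega$. Suitable terms of square-zero representing sequences have the required properties.
\end{proof}

The idea of obtaining orthogonality from large tensor powers is not new. It goes back to Dadarlat and Toms \cite{DT} in the subhomogeneous case, and the next lemma is modelled on the treatment of tensor powers of algebras without characters in \cite{OA1}. We give a proof of the form that we need.

\begin{Lemma}\label{tensor}
There is $r=r(d)$ with the following property. Let $E$ be generated by commuting unital subalgebras $D_1,\dots,D_r$, where $D_i$ is generated by $1$ and square-zero contractions $v^{(i)}_0,\dots,v^{(i)}_d$. Then there is a square-zero contraction $x\in E$ such that $\sigma(x)\ne0$ for every irreducible representation $\sigma$ satisfying $\max_j\|\sigma(v^{(i)}_j)\|\ge1/2$ for all $i$.
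\end{Lemma}

\begin{proof}
For such $\sigma$, the algebras $\sigma(D_i)$ generate commuting factors. So $\sigma(E)$ is a $C^*$-completion of their algebraic tensor product. In particular, product states exist on $\sigma(E)$, and the joint spectrum of self-adjoint elements from disjoint groups of factors is the product of their spectra.

Choose $s$ with $2^s-1>2(d+1)s$, and let $V=\mb R\oplus\mb R^{d+1}$. Consider the manifold $P$ of tuples $(p_i^0,p_i^1)_{i\le s}$ with $p_i^0\ne p_i^1$ in $\mb R^{d+1}$. At each point of $P$, the $2^s$ vectors
$$(1,p_1^{\epsilon_1})\otimes\dots\otimes(1,p_s^{\epsilon_s}),\qquad\epsilon\in\{0,1\}^s,$$
are linearly independent. The $\lambda\in V^{\otimes s}$ having the same inner product with all of them form a subspace of codimension $2^s-1$. These subspaces form a vector bundle over $P$ whose total space has dimension less than $\dim V^{\otimes s}$. By Sard's theorem, some $\lambda$ of $\ell^1$-norm one lies in none of them. On the compact subset of $P$ where $p_i^\epsilon\in[-1,1]^{d+1}$ and $\|p_i^0-p_i^1\|_\infty\ge1$, the set of its $2^s$ inner products has diameter at least some $\theta>0$.

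Map the standard basis of the $i$th copy of $V$ to $1$ and the elements $v^{(i)}_j+v^{(i)*}_j$. Then $\lambda$ defines a self-adjoint contraction $a\in C^*(D_1,\dots,D_s)$. If $v^2=0$, the spectrum of $v+v^*$ contains $\pm\|v\|$. So each $\sigma(D_i)$ has two states whose values on these elements form a pair $p_i^0,p_i^1$ as above. Evaluating product states shows that the spectrum of $\sigma(a)$ has diameter at least $\theta$.

Choose $l$ with $l\theta\ge3(d+2)$ and put $r=sl+1$. Form copies $a_1,\dots,a_l$ of $a$ from disjoint groups of $s$ indices less than $r$, and let $Z=a_1+\dots+a_l$. The spectrum of $\sigma(Z)$ has diameter at least $3(d+2)$ and gaps of length at most $2$. Hence it meets each of the disjoint open sets
$$O_j=(3j,3j+3)+3(d+1)\mb Z,\qquad0\le j\le d.$$
Let $f_j\colon\mb R\to[0,1]$ be continuous and non-zero exactly on $O_j$. Then $x=\sum_jf_j(Z)v^{(r)}_j$ is an orthogonal sum of square-zero contractions, and at least one summand is non-zero under $\sigma$.
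\end{proof}

Let $D=\prod_\omega B_n$ with $B_n$ unital. We call $c\in D$ \emph{nowhere vanishing} if $\Pi(c)\ne0$ for every ultraproduct $\Pi=\prod_\omega\pi_n$ of maps onto simple quotients. Equivalently,
$$\nu(c)=\lim_\omega\inf_\pi\|\pi(c_n)\|>0,$$
where $\pi$ runs over the simple quotients of $B_n$. This is an open condition on $c$.

\begin{Prop}\label{full}
Let the $B_n$ be unital and separable, of nuclear dimension at most $d$, and without finite-dimensional representations. Let $S\subset D$ be a separable subalgebra, let $c\in S_+$ be nowhere vanishing, and let $L=2^k$. Then there is an order zero map $\rho\colon M_L\to D\cap S'$ such that $c\rho(1)$ is nowhere vanishing.
\end{Prop}

\begin{proof}
Apply Lemma \ref{colours} coordinatewise to $c'=\min(1,c/\nu(c))$. We get square-zero contractions $v_j\in D\cap S'$ with $\max_j\|\Pi(c'|v_j|^2)\|\ge1/2$ for all $\Pi$. So $c\sum_j(|v_j|-1/2)_+$ is nowhere vanishing. Adjoin the $v_j$ to $S$ and repeat. This yields $r$ commuting families such that
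$$c_r=c\prod_{i=1}^r\sum_j(|v_j^{(i)}|-1/2)_+$$
is nowhere vanishing.

Let $x\in E$ be given by Lemma \ref{tensor}. For each $\Pi$, some irreducible representation of $\Pi(C^*(c,E))$ does not vanish on $c_r$. It sends $c$ to a non-zero scalar, and its restriction to $E$ is as in Lemma \ref{tensor}. Hence $\Pi(c|x|)\ne0$. This settles the case $L=2$. In general, repeat $k$ times and take the product.
\end{proof}

We return to $B_\omega$. A positive contraction $q\in B_\omega$ will be called \emph{large} if it is nowhere vanishing and $1-q\in J$.

\begin{Cor}\label{fill}
Let $S\subset B_\omega$ be a separable subalgebra and $L=2^k$. Let $q\in S$ be large, and let $u\in S\cap J$ be a positive contraction commuting with $q$. There are an order zero map $\rho\colon M_L\to B_\omega\cap S'$ and positive contractions $w,w'\in B_\omega\cap S'$ commuting with $\rho$ such that $\rho(1)w=w$, $ww'=w'$, and $q(1-u+uw')$ is large.
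\end{Cor}

\begin{proof}
Let $b=q(1-u)$, and let $K_n\subset B$ be the ideal generated by $(b_n-1/2)_+$. Since $1-b\in J$, the quotient $B/K_n$ has no tracial state for $\omega$-most $n$. If it is zero for $\omega$-most $n$, put $\rho_0=0$. Otherwise apply Proposition \ref{full} to the image of $q$ in $\prod_\omega B/K_n$, and lift the resulting map to $\rho_0\colon M_L\to B_\omega\cap S'$.

For each $\Pi$, either $\|\Pi(b)\|\ge1/2$, or $\omega$-most $\pi_n$ vanish on $K_n$, in which case $\Pi(q\rho_0(1))\ne0$. So $q(1-u+u\rho_0(1))$ is nowhere vanishing.

Let $g_\kappa$ be $0$ on $[0,\kappa]$, equal to $1$ on $[2\kappa,\infty)$, and linear in between. Put $\rho=g_\kappa(\rho_0)$, $w=g_{2\kappa}(\rho_0(1))$ and $w'=g_{4\kappa}(\rho_0(1))$. Since $w'\ge\rho_0(1)w'$, and the latter tends to $\rho_0(1)$ as $\kappa\to0$, any small $\kappa$ works.
\end{proof}

\subsection{The decomposition}
We write $[a]$ for the Cuntz class of $a$. Robert \cite[Theorem 1 and Lemma 1]{Ro} proved that $B$ has \emph{$d$-comparison}: if there is $\theta<1$ with $d_\tau(a)\le\theta d_\tau(b_j)$ for $0\le j\le d$ and all lower semicontinuous $2$-quasitraces $\tau$, then $[a]\le\sum_j[b_j]$. This property passes to $B_\omega$ by \cite[Proposition 2.2]{RT}. We also use the standard fact that $[a]\le[b]$ and $\eps>0$ give an element $x$ with $x^*x=(a-\eps)_+$ and $xx^*\in\her(b)$.

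\begin{Prop}\label{compare}
If $a\in J_+$ and $q$ is large, then $N[a]\le[q]$ for all $N$.
\end{Prop}

\begin{proof}
We first show that $M[a]\le(d+1)[q]$ for all $M$. Fix $\eps>0$ and $0<\kappa<\min(\nu(q),1/2)$. For $\omega$-most $n$, the element $b_n=(q_n-\kappa)_+$ is full and
$$2M\,d_\tau((a_n-\eps)_+)\le d_\tau(b_n)\qquad(\tau\in T(B)).$$
Bounded $2$-quasitraces on $B$ are traces \cite{Ha}, and unbounded ones satisfy $d_\tau(b_n)=\infty$ by fullness. So $M[(a_n-\eps)_+]\le(d+1)[b_n]$. Choose matrices $x_n$ with $x_n^*x_n=(a_n-2\eps)_+\otimes1_M$ and $x_nx_n^*\in\her(b_n\otimes1_{d+1})$. They form a bounded sequence $x$ with $g_{\kappa/2}(q)x=x$. Hence $M[(a-2\eps)_+]\le(d+1)[q]$, and $\eps$ was arbitrary.

Now put $k=2d+2$ and $M=(k+1)N$. Let $S$ be a separable subalgebra containing $a$, $q$ and the entries of a sequence witnessing $M[a]\le(d+1)[q]$. Choose commuting positive contractions $u,u'\in J\cap S'$ with $ua=a$ and $u'u=u$. Multiplying the witnessing relation by $u$ gives $M[a]\le(d+1)[qu]$.

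Apply Corollary \ref{fill} to $C^*(S,u,u')$, $q$, $u'$ and $L=2$, and put
$$b=qu(1-\rho(e_{22})),\qquad q'=q\big(1-u'+u'w\rho(e_{22})\big).$$
These are orthogonal positive elements below $q$. The element $q'$ is large, because $q'+qu'w\rho(e_{11})$ is large and $qu'w\rho(e_{11})\sim qu'w\rho(e_{22})\le q'$. Similarly, $qu\rho(e_{22})\sim qu\rho(e_{11})\le b$, so $[qu]\le2[b]$. Hence $(k+1)N[a]\le k[b]$.

Continuing with $q'$ in place of $q$, we find pairwise orthogonal $b^{(0)},\dots,b^{(d)}\le q$ with $(k+1)N[a]\le k[b^{(j)}]$ for all $j$. By $d$-comparison, $N[a]\le\sum_j[b^{(j)}]\le[q]$.
\end{proof}

\begin{Thm}\label{structure}
Let $y\in\mc I\cap B'$ be a positive contraction, $L=2^k$, and $S\subset B_\omega$ separable. There are an order zero map $\rho\colon M_L\to B_\omega\cap B'\cap\{y\}'$ and a positive contraction $z\in B_\omega$, commuting with $S$, $B$, $y$ and $\rho$, such that:
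\begin{enumerate}
\item $z$ acts as a unit on $y(1-\rho(1))$;
\item for every $N$, the inclusion $\her(z)\to B_\omega$ extends from the upper left corner to a $*$-homomorphism on $M_N(\her(z))$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\rho_1$ be given by Proposition \ref{tracial}. Enlarge $S$ to a separable algebra containing $B$, $y$ and the image of $\rho_1$. Choose commuting positive contractions $u,u'\in J\cap S'$ such that $u$ is a unit for $y(1-\rho_1(1))$ and $u'u=u$. Corollary \ref{fill}, applied to $C^*(S,u,u')$, $1$ and $u'$, gives $\rho_2$, $w$ and $w'$. Merge $\rho_1$ and $\rho_2$ into $\rho$ by Lemma \ref{merge}.

The element $z_0=u(1-w)\in J$ is a unit for
$$y(1-\rho(1))=y(1-\rho_1(1))(1-\rho_2(1)),$$
and it is orthogonal to the large element $q=1-u'+u'w'$. Put $z=(2z_0-1)_+$, so that (1) holds. By Proposition \ref{compare} there are $x_2,\dots,x_N$ with $x_i^*x_j=\delta_{ij}z$ and $x_ix_i^*\in\her(q)$. Let $x_1=z^{1/2}$, and write $x_i=v_i|x_i|$ in the bidual. The map $(b_{ij})\mapsto\sum_{i,j} v_ib_{ij}v_j^*$ proves (2).
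\end{proof}

\subsection{The group of connected components}

\begin{proof}[Proof of Theorem \ref{pizero}]
Every finite subset of $B$ lies in a separable unital subalgebra of nuclear dimension at most $d$ \cite[Proposition 2.6]{WZ}. So we may assume that $B$ is separable. Put $k=d^2(d+1)+1$.

We first show that $\pi_0\UU(B/I_n)$ has derived length at most $k$ for all $n\ge d$. Every extension gives an exact sequence of groups
\begin{equation}\label{eq:exact}
\pi_1\UU(D/I)\to\pi_0\UU(I)\to\pi_0\UU(D)\to\pi_0\UU(D/I).
\end{equation}
For $Y$ as in (S), we have $\pi_i\UU(C_0(Y,M_m))=[(Y\times\mb R^i)^+,\UU(m)]$. The one-point compactification here is an inverse limit of finite complexes of dimension at most $d+i$.

The inclusion $\UU(m)\to\UU(2m)$ is $2m$-connected. So for $m>d$ it induces bijections on these groups for $i=0,1$. By (S), \eqref{eq:exact} and the four lemma, the map $\pi_0\UU(I_d/I_n)\to\pi_0\UU(M_2(I_d/I_n))$ is injective. It kills commutators by the Whitehead lemma, so $\pi_0\UU(I_d/I_n)$ is abelian. For each of the remaining subquotients, of which there are at most $d(d+1)$, the group $[Y^+,\UU(m)]$ is nilpotent of class at most $d$ by \cite[Section X.3]{Wh}. The claim now follows from \eqref{eq:exact}.

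Let $\Lambda=\pi_0\UU(B)$. Let $a_1,a_2\in\UU(B)$ represent elements of the derived subgroup $\Lambda^{(k)}$, and let $c_1,c_2$ lie in the commutator subgroup of $\UU(B)$. We will show that
$$[[a_1,c_1],[a_2,c_2]]\in\UU_0(B),$$
which implies $\Lambda^{(k+2)}=1$.

By the claim, $a_i$ is homotopic to a unitary $a_{i,n}\in1+I_n$ for each $n$. Put $a_i'=(a_{i,n})\in1+\mc I$, and choose a positive contraction $y\in\mc I\cap B'$ acting as a unit on $a_1'-1$ and $a_2'-1$. Apply Theorem \ref{structure} with $L=2$ and $S=\{a_1',a_2'\}$.

There is a unitary path $c_i(t)$ in $B\otimes M_2$ from $c_i\otimes1$ to $1$. It belongs to $B\otimes C_0((0,1],M_2)^+$, which maps to $B_\omega$ by means of $\rho$. Its image $c_i'$ is homotopic to $c_i$ and commutes with $y$ and $z$. Since $c_i(1)=1$, the element $z$ acts as a unit on $y(c_i'-1)$. Hence $z$ also acts as a unit on
$$a_i'c_i'-c_i'a_i'=(a_i'-1)\,y(c_i'-1)-y(c_i'-1)\,(a_i'-1).$$
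So the group commutator $[a_i',c_i']$ lies in $\UU(\her(z))$. By Theorem \ref{structure}(2) with $N=2$ and the Whitehead lemma, $[[a_1',c_1'],[a_2',c_2']]\in\UU_0(B_\omega)$. We may replace $c_i'$ by $c_i$ here. Passing to a suitable coordinate $n$ gives the assertion.

Finally, let $A$ have locally finite nuclear dimension. Adjoining the unit of $A$ to a subalgebra preserves finite nuclear dimension \cite[Section 2]{WZ}, and close unitaries are homotopic. So every finitely generated subgroup of $\pi_0\UU(A)$ lies in the image of a solvable group.
\end{proof}

\subsection{The identity component}

\begin{proof}[Proof of Theorem \ref{main}]
If $\UU(A)$ is amenable, it fixes a state on every non-zero quotient of $A$, and such a state is tracial. Conversely, assume the QTS property. By Theorem \ref{pizero}, the discrete group $\UU(A)/\UU_0(A)$ is amenable. Amenability passes to extensions, so by Lemma \ref{criterion} it suffices to show that $\alpha_A(F_0)=0$ for every family $F_0$ of trace-zero contractions.

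Let $\eps>0$, and let $s$ denote the coordinate on a second copy of $[0,1]$. The algebra $C([0,1],A)$ is nuclear with the QTS property, and $sF_0$ is trace-zero in it. Proposition \ref{free} gives $L=2^k$ with
$$\alpha_{C([0,1],A\otimes M_L)}(sF_0\otimes1)<\eps.$$
This inequality is witnessed by finitely many products of exponentials. Approximating the exponents, we find a separable unital subalgebra $B\subset A$ of finite nuclear dimension and a family $F$ in $B$, within $\eps$ of $F_0$, such that
\begin{equation}\label{eq:start}
\alpha_Q(sF\otimes1)<\eps,\qquad Q=C([0,1],B\otimes M_L).
\end{equation}
This is the only use of the QTS property. We will show that $\alpha_B(F)\le2\eps$.

By (S) and Corollary \ref{subhom}, the group $\UU_0(C([0,1],B/I_n))$ is amenable for every $n$. By Lemma \ref{extension}, we can choose positive contractions $y_n\in I_n$ such that $\alpha_B(F,y_n^{1/2}Fy_n^{1/2})<1/n$ and $y=(y_n)$ commutes with $B$. Then (A2) and (A3) give
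\begin{equation}\label{eq:one}
\alpha_B(F)\le\alpha_{B_\omega}(yF).
\end{equation}

Let $\rho$ and $z$ be given by Theorem \ref{structure}. As $\rho$, $y$ and $B$ commute, they define a $*$-homomorphism $\pi\colon C_0((0,1],Q)\to B_\omega$, where $t$ corresponds to $\rho(1)$ and $s$ to $y$. Apply Lemma \ref{absorb} to the families $yF$ and $sF\otimes1$. The family $(1-t)sF\otimes1$ is the image of $sF\otimes1$ under the $*$-homomorphism $Q\to C([0,1],Q)$ induced by $(t,s)\mapsto(1-t)s$. So by \eqref{eq:start},
\begin{equation}\label{eq:two}
\alpha_{B_\omega}\big(yF,\,y(1-\rho(1))F\big)\le2\eps.
\end{equation}

The remaining family $y(1-\rho(1))F$ is the image of $tF$ under a $*$-homomorphism $C_0((0,1],B)\to\her(z)$. For every $N$, this extends to a $*$-homomorphism $M_N(C_0((0,1],B))\to B_\omega$. Proposition \ref{room} therefore gives
\begin{equation}\label{eq:three}
\alpha_{B_\omega}\big(y(1-\rho(1))F\big)=0.
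\end{equation}

Together, \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} yield $\alpha_B(F)\le2\eps$. Hence $\alpha_A(F_0)\le3\eps$, and $\eps$ was arbitrary. The statement about Conjecture \ref{conj} follows from the implications recalled in the introduction, since $A$ is nuclear.
\end{proof}

\section{Examples and remarks}\label{sec:ex}

\subsection{Algebras covered by the main theorem}
Unital approximately subhomogeneous algebras have the QTS property, and they have locally finite nuclear dimension by \cite{NW}. So their unitary groups are amenable, whatever their dimension growth. This case already contains the main theorem of \cite{AST}.

Simple, separable, unital, nuclear, $\mc Z$-stable algebras have finite nuclear dimension \cite{CETWW}. According to the recent preprint \cite{OA2}, this remains true without simplicity. Granting that result, Theorem \ref{main} covers all separable, unital, nuclear, $\mc Z$-stable algebras. It also applies to $(\mc O_n\otimes\mc K)^+$, which was left open in \cite[Section 4.1]{AST}.

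An algebra generated by an amenable group of unitaries has the QTS property, as one sees by averaging a state. Theorem \ref{main} therefore shows that the following algebras have amenable unitary groups. The references provide the dimension bounds.
\begin{enumerate}
\item $C^*(\Gamma)$, for every locally virtually nilpotent group $\Gamma$ \cite{EGM}.
\item $C(X)\rtimes\Gamma$, for every action of a finitely generated virtually nilpotent group on a finite-dimensional compact metrizable space \cite{HW}. This includes the group algebras of $\mb Z^n\rtimes\mb Z$, of the lamplighter group, and of the solvable Baumslag--Solitar groups.
\item The uniform Roe algebra of every countable amenable group \cite{GLZZ}.
\end{enumerate}

\subsection{Crossed products by minimal homeomorphisms}
For simple algebras, it is enough to have good subalgebras up to a remainder which is small in the Cuntz semigroup.

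\begin{Prop}\label{large}
Let $A$ be unital, simple, separable, nuclear and infinite-dimensional, with a tracial state. Let $B\subset A$ be a subalgebra such that $\UU_0(B)$ is amenable. Suppose that for every finite $G\subset A$, every $\delta>0$ and every non-zero $q\in A_+$, there is a positive contraction $z\in A$ with $[z]\le[q]$ such that $\|za-az\|<\delta$ and $\dist((1-z)a,B)<\delta$ for $a\in G$. Then $\UU_0(A)$ is amenable.
\end{Prop}

\begin{proof}
Let $F$ consist of trace-zero contractions and let $\eps>0$. By Proposition \ref{free}, there is $L$ with $\alpha_{C([0,1],A\otimes M_L)}((1-t)F\otimes1)<\eps$. By \cite{AK}, the algebra $A_\omega\cap A'$ is not subhomogeneous. So by Kadison transitivity and projectivity it receives an order zero map $\rho$ from $M_L$ with $\|\rho(1)\|=1$. Apply Lemma \ref{absorb} to $g_{1/4}(\rho)$, and use (A3). We obtain a positive contraction $e\in A$ with $\|e\|>1/2$ such that
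$$\alpha_A(F,F_1)<2\eps,\qquad F_1=pFp,\quad p=(1-g_{1/4}(e))^{1/2}.$$
The algebra $E=\her(p)$ is orthogonal to $q=(e-1/2)_+\ne0$.

By Proposition \ref{room}, there is $N$ with $\alpha_{C([0,1],M_N(E))}((1-t)F_1\otimes e_{11})<\eps$. By Glimm's lemma, there is a non-zero $q_0\in A_+$ with $N[q_0]\le[q]$. The hypothesis gives $z=(z_n)\in A_\omega\cap A'$ with $[z_n]\le[q_0]$ and $(1-z)A\subset B_\omega$. Working coordinatewise, we find $x_2,\dots,x_N\in A_\omega$ with $x_i^*x_j=\delta_{ij}z$ and $Ex_i=0$.

As in Theorem \ref{structure}, the map $f\otimes b\mapsto f(z)b$ on $C_0((0,1],E)$ extends to $C_0((0,1],M_N(E))$. Each $h\in F_1$ acts on its image as $h\otimes e_{11}$. Lemma \ref{absorb} gives $\alpha_{A_\omega}(F_1,(1-z)F_1)\le2\eps$. The family $(1-z)F_1$ is represented by families in $B$, so $\alpha_A(F_1)\le2\eps$ by (A2) and (A3). Hence $\alpha_A(F)\le4\eps$.
\end{proof}

\begin{Thm}
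For every minimal homeomorphism of an infinite compact metrizable space $X$, the group $\UU(C(X)\rtimes\mb Z)$ is amenable in the norm topology.
\end{Thm}

\begin{proof}
Let $u$ be the canonical unitary and $x\in X$. The subalgebra $B=C^*(C(X),uC_0(X\setminus\{x\}))$ is centrally large \cite{AP}, which includes the approximation property required in Proposition \ref{large}. It is approximately subhomogeneous, see \cite{AL}. So $\UU(B)$ and its open subgroup $\UU_0(B)$ are amenable by Theorem \ref{main}. Finally, the crossed product has stable rank one \cite{AL}, so its group of unitary components is the abelian group $K_1$.
\end{proof}

No condition on the dimension of $X$ or on the mean dimension is needed here.

\subsection{Further directions}
Section \ref{sec:amen} does not use nuclear dimension, and our proofs treat the identity component separately from the component group. This suggests asking whether $\UU_0(A)$ is amenable for every unital nuclear algebra with the QTS property. We have not been able to decide this. Nor do our arguments cover $C^*(\Gamma)$ for an arbitrary amenable group $\Gamma$; the group $\mb Z\wr\mb Z$ is a natural next case.

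\end{document}
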